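\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\osL}{\operatorname{\mathsf{osL}}}
\newcommand{\PF}{\mathcal{P}_{\mathrm F}}
\newcommand{\PH}{\mathcal{P}_{\mathrm H}}
\newcommand{\Nsym}{\mathcal{N}_{\mathrm{sym}}}
\newcommand{\Nall}{\mathcal{N}_{\mathrm{all}}}
\newcommand{\cl}{\underline{c}}
\newcommand{\cu}{\overline{c}}
\newcommand{\al}{\underline{a}}
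\newcommand{\au}{\overline{a}}

\title{Exact Euclidean Contraction Rates of Neural Networks\\ with Heterogeneous Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the worst-case Euclidean contraction rate of continuous-time Hopfield and firing-rate networks with a symmetric synaptic matrix $W$ and an arbitrary positive diagonal dissipation matrix $C$. First, we show that one explicit inequality in the extreme eigenvalues of $C$ and $C-W$ is necessary and sufficient for a given rate to be guaranteed, and we give the norm in closed form. The known optimal rates for $C=I_n$ are a special case. Then, we solve the corresponding problem for non-symmetric weights. We also prove that $W\prec C$ guarantees contractivity in some norm if and only if $C$ is scalar or there are at most two neurons. Finally, we apply the results to a quadratic programming network with mismatched time constants.
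\end{abstract}

\section{Introduction}
A contracting recurrent neural network forgets its initial state exponentially fast, whatever input drives it. This property matters when the network has to process a signal or track the solution of a time-varying optimization problem. Symmetric weights are natural in optimization, and for them the theory is well developed, provided that all neurons dissipate at the same rate.

For the firing-rate neural network (FNN) and the Hopfield neural network (HNN) with unit dissipation and symmetric $W$, Centorrino, Gokhale, Davydov, Russo and Bullo~\cite{CGDRB} obtained the Euclidean contraction rate $1-\max\{\lambda_{\max}(W),0\}$, up to an arbitrarily small loss in certain singular cases. They left heterogeneous dissipation open.

With a diagonal dissipation matrix $C$, every Jacobian of either model has real eigenvalues bounded above by $-\min\{\lambda_{\min}(C),\lambda_{\min}(C-W)\}$. One might therefore expect $W\prec C$ to imply contractivity at this rate. We show that this is false, however small the heterogeneity, and we find the exact statement that replaces it.

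\paragraph{Related literature}
Contraction theory is developed in~\cite{LS,Bullo}, and contractivity of neural networks in weighted $\ell_1$ and $\ell_\infty$ norms is studied in~\cite{DPB}. The Euclidean analysis of symmetric weights in~\cite{CGDRB} builds on the work of Kozachkov, Ennis and Slotine~\cite{KES}. Gokhale, Proskurnikov, Kawano and Bullo~\cite{GPKB1,GPKB2} give linear matrix inequalities (LMIs) that suffice for contractivity with arbitrary weights and unit dissipation, recover the rates of~\cite{CGDRB}, and relate the two models by transposition. Their general Lur'e lemma, whose continuous-time part goes back to~\cite{DC}, also applies to heterogeneous networks. It is a sufficient test that must be solved for each network.

For constant inputs, Lyapunov diagonal stability of $W-C$ gives global asymptotic stability of the HNN~\cite{FT} and, by a recent theorem of Retnaraj, Betteti, Bullo and Cort\'es~\cite{RBBC}, global exponential stability of the FNN. These results concern convergence to an equilibrium and do not give contractivity. Finally, exactness of a multiplier test after an increase of dimension was proved in a different setting by Kharitenko and Scherer~\cite{KS}.

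\paragraph{Contributions}
Our main result, Theorem~\ref{thm:main}, gives the exact worst-case Euclidean rate for symmetric weights, for all values of the extreme eigenvalues of $C$ and $C-W$. It extends the rates of~\cite{CGDRB} to every dissipation matrix and identifies exactly when log-optimal Euclidean norms are guaranteed to exist. For sufficiency, we solve the multiplier LMI of~\cite{DC,GPKB1} in closed form. Such LMIs are in general only sufficient, so necessity requires a separate argument: we construct networks, with neurons indexed by subsets of a finite set, that exclude every Euclidean norm.

In addition, (i) we give the exact rate when symmetry is dropped (Theorem~\ref{thm:all}); (ii) we characterize the matrices $C$ for which every symmetric $W\prec C$ yields contractivity in some norm (Theorem~\ref{thm:anynorm}); and (iii) we show that, under strong inhibition, the loss of rate follows a cube-root law, which non-Euclidean norms can improve at most by a constant factor. Our rates are exact over classes of networks of unrestricted size; an individual network may contract faster.

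\section{Mathematical Preliminaries}
For $d\in\R^n$, $[d]$ is the diagonal matrix with diagonal $d$. We write $\one$ for the all-ones vector, $I$ for the identity, $\ii$ for the imaginary unit, $\alpha(\cdot)$ for the spectral abscissa, and $\preceq$ for the semidefinite order. The $i$th diagonal entry of a diagonal matrix $G$ is $G_i$. A matrix is \emph{scalar} if it is a multiple of $I$.

\subsection{Norms and induced norms}
The log-norm associated with a norm is $\mu(J)=\lim_{h\to0^+}(\norm{I+hJ}-1)/h$. We use the following standard facts~\cite{Bullo}. The function $\mu$ is convex and $\alpha(J)\le\mu(J)$. The log-norm of $J^\top$ in the dual norm equals $\mu(J)$. Moreover,
\begin{equation}\label{eq:resolvent}
\mu(J)\le0\quad\Longrightarrow\quad\norm{(I-J)x}\ge\norm{x}\quad\text{for all }x.
\end{equation}
The Euclidean norm with \emph{weight} $P\succ0$ is $(x^\top Px)^{1/2}$, and its dual has weight $P^{-1}$. In this norm, $\mu(J)\le-r$ means that $x^\top P(J+rI)x\le0$ for all $x$.

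\begin{definition}[Rate of a matrix polytope]
Let $r\in\R$. A matrix polytope $\mathcal P$ \emph{has rate $r$} in a norm if $\mu(J)\le-r$ for all $J\in\mathcal P$. It \emph{has Euclidean rate $r$} if this holds for some weight $P\succ0$. As in~\cite{CGDRB}, a norm is \emph{log-optimal} if $\mathcal P$ has rate $-\max_{J\in\mathcal P}\alpha(J)$ in it.
\end{definition}

\subsection{Contraction theory for dynamical systems}
The one-sided Lipschitz constant $\osL(f)$ of a Lipschitz vector field $f$ is the least $b$ such that, for all $x,y$,
\[
\lim_{h\to0^+}\frac{\norm{x-y+h(f(x)-f(y))}-\norm{x-y}}{h}\le b\,\norm{x-y}.
\]
If $\osL(f(t,\cdot))\le-r$ for all $t$, then any two solutions of $\dot x=f(t,x)$ satisfy $\norm{x(t)-y(t)}\le \mathrm e^{-rt}\norm{x(0)-y(0)}$. The system is called \emph{strongly contracting} if $r>0$ and \emph{weakly contracting} if $r=0$. Also, $\mu(Df(x))\le\osL(f)$ wherever $f$ is differentiable; see~\cite{Bullo,DPB}.

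\subsection{Hopfield and firing-rate networks with heterogeneous dissipation}
The FNN and the HNN are, respectively,
\begin{align}
\dot x&=-Cx+\Phi(Wx+u)=:f_{\mathrm F}(x,u),\label{eq:fnn}\\
\dot x&=-Cx+W\Phi(x)+u=:f_{\mathrm H}(x,u).\label{eq:hnn}
\end{align}
Here $C\succ0$ is diagonal, $W\in\R^{n\times n}$, $u$ is the input, and $\Phi(x)_i=\phi(x_i)$.

\begin{assumption}[Slope-restricted activation]\label{ass:slope}
For all $x>y$, $0\le\phi(x)-\phi(y)\le x-y$.
\end{assumption}

We say that $\phi$ has \emph{full slope range} if $\inf\phi'=0$ and $\sup\phi'=1$, as for ReLU and $\tanh$. Set $J(d)=-C+[d]W$ and
\[
\PF=\{J(d): d\in[0,1]^n\},\qquad \PH=\{-C+W[d]: d\in[0,1]^n\}.
\]
The following reduction is standard; compare~\cite{CGDRB,DPB}.

\begin{lem}[From networks to polytopes]\label{lem:reduction}
Let Assumption~\ref{ass:slope} hold. If $\PF$ has rate $r$ in a norm, then $\osL(f_{\mathrm F}(\cdot,u))\le-r$ for all $u$. The converse holds if $\phi$ has full slope range. The same statements hold for $\PH$ and $f_{\mathrm H}$.
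\end{lem}
\begin{proof}
Taking the entries of $d$ to be secant slopes of $\phi$ gives $f_{\mathrm F}(x,u)-f_{\mathrm F}(y,u)=J(d)(x-y)$, which proves the first claim. Conversely, as $u$ varies, the Jacobians $-C+D\Phi(u)W$ at $x=0$ approach every vertex of $\PF$, and $\mu$ is continuous and convex. For the HNN, vary $x$ instead of $u$.
\end{proof}

The polytope $\PH$ of $(C,W)$ is the transpose of the polytope $\PF$ of $(C,W^\top)$. Results on $\PF$ therefore pass to $\PH$ through the dual norm, as in~\cite{GPKB1}.

\section{Main Results}
We first state the results on polytopes and then their consequences for networks. The proofs are in Section~\ref{sec:proofs}.

Fix real numbers $0<\cl\le\cu$ and $\al<\au$.

\begin{definition}[Classes of networks]
The class $\Nsym$ consists of all pairs $(C,W)$, of any size, with $C$ diagonal, $W$ symmetric, and
\[
\cl I\preceq C\preceq\cu I,\qquad \al I\preceq C-W\preceq\au I .
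\]
The class $\Nall$ is obtained by allowing any square $W$ and replacing the second condition with $\norm{C-W-\frac{\au+\al}{2}I}_2\le\frac{\au-\al}{2}$.
\end{definition}

Thus $\Nsym$ is the set of symmetric members of $\Nall$. Put $\Delta=\cu-\cl$ and $r_0=\min\{\cl,\al\}$. For $r\le r_0$, define
\[
s_\pm=\sqrt{\au-r}\pm\sqrt{\al-r},\qquad \gamma_-=\sqrt{\cl-r},\qquad\gamma_+=\sqrt{\cu-r}.
\]

\subsection{Results on the log-norm of matrix polytopes}

\begin{thm}[Exact Euclidean rate for symmetric weights]\label{thm:main}
Let $r\in\R$.
\begin{enumerate}
\item\label{it:main} Suppose that the four numbers $r,\cl,\cu,\al$ are not all equal. Then $\PF$ has Euclidean rate $r$ for every $(C,W)\in\Nsym$ if and only if $r\le r_0$ and
\begin{equation}\label{eq:star}
s_-^2\gamma_+^2-s_+^2\gamma_-^2\;\le\;2\gamma_-\gamma_+\,(s_+\gamma_++s_-\gamma_-).
\end{equation}
\item\label{it:exc} If $r=\cl=\cu=\al$, then every pair in $\Nsym$ has every Euclidean rate below $r$, but some pair with two neurons does not have Euclidean rate $r$.
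\end{enumerate}
The same statements hold for $\PH$.
\end{thm}

The weight is explicit. It is $P=2(C-rI)-W$ when $s_-\gamma_+\le s_+\gamma_-$, and it is given by~\eqref{eq:P}, \eqref{eq:E} and~\eqref{eq:choice} otherwise, with a correction on its kernel if it has one. For $\PH$ the weight is $P^{-1}$.

Let $r^\star$ be the largest $r\le r_0$ that satisfies~\eqref{eq:star}. By Theorem~\ref{thm:main}, $r^\star$ is the supremum of the Euclidean rates guaranteed on $\Nsym$, and it is attained unless $\cl=\cu=\al$. If the four bounds are the extreme eigenvalues of $C$ and $C-W$, then $r_0=-\max_{J\in\PF}\alpha(J)$ by Lemma~\ref{lem:spectral} below. Hence $r_0-r^\star$ measures the failure of log-optimality.

\begin{cor}[Log-optimality and the cube-root law]\label{cor:law}
The following statements hold:
\begin{enumerate}
\item if $\al<\cl$, then $r^\star=r_0$ if and only if
\[
\frac1{\sqrt{\cl-\al}}-\frac1{\sqrt{\cu-\al}}\le\frac2{\sqrt{\au-\al}};
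\]
if $\al\ge\cl$, then $r^\star=r_0$ if and only if $\Delta=0$;
\item $r_0-r^\star\le\frac14\big(\Delta^2(\au-\al)\big)^{1/3}$;
\item if $\Delta>0$ and $\au\to\infty$ with $\cl,\cu,\al$ fixed, then the ratio of the two sides in \textup{(ii)} tends to $1$.
\end{enumerate}
\end{cor}

\begin{rem}
For $C=I$ we may take $\al=1-\alpha(W)$. Then $r^\star=1-\max\{\alpha(W),0\}$, which is the rate of~\cite{CGDRB}. When $\alpha(W)\neq0$, the weight is $2\max\{\alpha(W),0\}I-W$, and its inverse serves for the HNN even if $W$ is singular. Part~\ref{it:exc} shows that the $\varepsilon$-loss in~\cite{CGDRB} at $\alpha(W)=0$ cannot be removed by another Euclidean norm.
\end{rem}

\begin{rem}
Take $\cl=\al=1$ and $\cu=4$. At $r=0$, inequality~\eqref{eq:star} reads $3\au-22\sqrt{\au}-1\le0$. Thus every pair has a positive Euclidean rate if $\au\le54.4$, whereas some pair does not even have Euclidean rate $0$ if $\au\ge54.5$.
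\end{rem}

Next, we drop symmetry. The answer then no longer depends on $\cu$.

\begin{thm}[Exact Euclidean rate for arbitrary weights]\label{thm:all}
The polytope $\PF$ has Euclidean rate $r$ for every $(C,W)\in\Nall$ if and only if $r\le r_0$ and $s_-\le2\gamma_-$. In that case one may use the diagonal weight
\[
P=I+\sqrt{(\au-r)(\al-r)}\;(C-rI)^{-1}.
\]
The same holds for $\PH$, with weight $P^{-1}$.
\end{thm}

Finally, we show that the loss of rate is not peculiar to Euclidean norms.

\begin{thm}[Arbitrary norms]\label{thm:anynorm}
Let $C\succ0$ be an $n\times n$ diagonal matrix with smallest entry $\cl$ and largest entry $\cu$.
\begin{enumerate}
\item Let $n\ge3$ and $\beta\ge\Delta>0$. There is a symmetric $W\preceq0$ with $\norm{W}_2\le10^5\beta^3/\Delta^2$ such that neither $\PF$ nor $\PH$ has rate $\cl-\beta$ in any norm.
\item The polytope $\PF$ has a positive rate in some norm for every symmetric $W\prec C$ if and only if $C$ is scalar or $n\le2$. The same holds for $\PH$.
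\end{enumerate}
\end{thm}

\begin{rem}\label{rem:factor}
Suppose that $\al=\cl$ and $\au-\al\ge50^3\Delta>0$. Take $\beta=\frac1{50}(\Delta^2(\au-\al))^{1/3}$ in part~\textup{(i)}. Then $\Delta+\norm W_2\le\au-\al$, so the resulting pair lies in $\Nsym$. In this regime, no choice of norms reduces the loss in Corollary~\ref{cor:law}\textup{(ii)} by more than a factor $12.5$.
\end{rem}

\subsection{Contractivity of recurrent neural networks}
Lemma~\ref{lem:reduction} and Theorem~\ref{thm:main} give the following result. Theorem~\ref{thm:all} has an analogous consequence for $\Nall$.

\begin{cor}[Euclidean contractivity of the FNN and the HNN]\label{cor:networks}
Let Assumption~\ref{ass:slope} hold.
\begin{enumerate}
\item Let $(C,W)\in\Nsym$ and $r\le r^\star$, with $r<r^\star$ if $\cl=\cu=\al$. For all inputs, $\osL(f_{\mathrm F})\le-r$ with weight $P$, and $\osL(f_{\mathrm H})\le-r$ with weight $P^{-1}$. In particular, both networks are strongly contracting if $r^\star>0$.
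\item If $\phi$ has full slope range and $r>r^\star$, then there is a pair in $\Nsym$ for which neither network satisfies $\osL\le-r$ for all inputs in any weighted Euclidean norm.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:traj}
For the FNN with ReLU activation and the weights of Theorem~\ref{thm:anynorm}\textup{(i)}, no estimate $\norm{x(t)-y(t)}_2\le K\mathrm e^{(\beta-\cl)t}\norm{x(0)-y(0)}_2$ holds uniformly over time-varying inputs, whatever the constant $K$; see the Appendix. Here $\beta$ can be arbitrarily large. Yet, by~\cite{RBBC}, the same network has a globally exponentially stable equilibrium for each constant input.
\end{rem}

\section{Proofs and Additional Results}\label{sec:proofs}
Throughout, $A=C-W$. By transposition, it is enough to treat $\PF$. We begin with the spectral abscissa.

\begin{lem}[Spectral abscissa of the polytope]\label{lem:spectral}
If $W$ is symmetric, then every $J(d)$ has real spectrum and $\max_{d\in[0,1]^n}\alpha(J(d))=-\min\{\lambda_{\min}(C),\lambda_{\min}(A)\}$.
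\end{lem}
\begin{proof}
If $d$ has positive entries, then $J(d)$ is similar to $-(I-[d])C-[d]^{1/2}A[d]^{1/2}$. This gives real spectrum and the upper bound, and both extend to all $d$ by continuity. Equality holds at $d=0$ or $d=\one$.
\end{proof}

In particular, a scalar network with $C=\cl$ and $A=\al$ shows that $r\le r_0$ is necessary in Theorems~\ref{thm:main} and~\ref{thm:all}.

\paragraph{Normalization}
Given $r\le r_0$, subtract $rI$ from $C$ and $r$ from the four bounds. Then multiply $C$, $W$ and the bounds by $2/(\au-\al)$. These operations preserve the conditions of both theorems and reduce the rate under study to $0$. Now $\cl\ge0$, $\al\ge0$ and $s_+s_-=2$. With $\rho=s_+/s_-\ge1$, we have
\[
A=mI+S,\qquad\norm S_2\le1,\qquad m=\tfrac12(\rho+\rho^{-1}),\qquad g:=\sqrt{\al\,\au}=\tfrac12(\rho-\rho^{-1}).
\]
When $\cl>0$, set $\eta_1=s_-/\gamma_-$ and $\eta_2=s_+/\gamma_+$. Then
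\begin{equation}\label{eq:tau}
\eta_1^2\,\cl=\frac2\rho,\qquad\eta_2^2\,\cu=2\rho,\qquad\text{and \eqref{eq:star} becomes}\quad\tau:=\frac{\eta_1^2-\eta_2^2}{2(\rho\eta_1+\eta_2/\rho)}\le1 .
\end{equation}

Call a pair of vectors $(x,v)$ \emph{admissible} if $v=J(d)x$ for some $d\in[0,1]^n$. This means that each $(v+Cx)_i$ lies between $0$ and $(Wx)_i$, that is,
\begin{equation}\label{eq:sector}
(v+Cx)_i\,(v+Ax)_i\le0\qquad\text{for all }i.
\end{equation}
Consequently, $P\succ0$ gives rate $0$ if, for some diagonal $\Lambda\succ0$,
\begin{equation}\label{eq:cert}
v^\top Px\le(v+Cx)^\top\Lambda(v+Ax)\qquad\text{for all }x,v\in\R^n.
\end{equation}
This is the multiplier condition of~\cite{DC,GPKB1}. The next lemma produces solutions of it.

\begin{lem}[Completing the square]\label{lem:square}
Let $\Lambda\succ0$ and $\Upsilon$ be diagonal with $\Upsilon^2\preceq\Lambda$, and let $E$ satisfy $\norm{Ex}_2^2\le x^\top C\Lambda Ax$ for all $x$. Then~\eqref{eq:cert} holds for the matrix
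\begin{equation}\label{eq:P}
P=\Lambda(A+C)-2\Upsilon E .
\end{equation}
\end{lem}
\begin{proof}
The right-hand side of~\eqref{eq:cert} is at least
\[
\norm{\Upsilon v}_2^2+v^\top\Lambda(A+C)x+\norm{Ex}_2^2=\norm{\Upsilon v+Ex}_2^2+v^\top Px.\qedhere
\]
\end{proof}

It remains to make $P$ symmetric and positive definite.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}\ref{it:main}]
Normalize at $r$. If $\cl=0$, then~\eqref{eq:star} forces $\cu=0$, because $s_->0$. The hypothesis of part~\ref{it:main} then gives $\al>0$. So $C=0$ and $A\succ0$, and~\eqref{eq:cert} holds with $P=A$ and $\Lambda=I$. From now on, let $\cl>0$.

\emph{Step 1: the matrix $E$.} Suppose that the entries of $G:=\Lambda C/2$ lie in $[\rho^{-1},\rho]$, so that $I+G^2\preceq2mG$. Put
\begin{equation}\label{eq:E}
E=I+SG .
\end{equation}
Since $\norm S_2\le1$ and $A$ is symmetric,
\[
\norm{Ex}_2^2\le x^\top(I+G^2)x+2x^\top SGx\le2x^\top AGx=x^\top C\Lambda Ax .
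\]
Thus $E$ satisfies the hypothesis of Lemma~\ref{lem:square}.

\emph{Step 2: symmetry.} If $\tau\le0$, take $\Lambda=\eta_1^2I$ and $\Upsilon=0$. Since $\eta_1\le\eta_2$, the entries of $G$ lie in $[\rho^{-1},\rho]$ by~\eqref{eq:tau}. Then $P=\eta_1^2(A+C)\succ0$, and we are done.

If $0<\tau\le1$, then $\cl<\cu$. Define
\begin{equation}\label{eq:choice}
\begin{gathered}
\vartheta_i=\frac{\eta_1^2(C_i-\cl)}{\eta_1^2(C_i-\cl)+\eta_2^2(\cu-C_i)}\in[0,1],\\[2pt]
(\Lambda_i,G_i,\Upsilon_i)=(1-\vartheta_i)\,(\eta_1^2,\ \rho^{-1},\ \tau\eta_1)+\vartheta_i\,(\eta_2^2,\ \rho,\ -\tau\eta_2).
\end{gathered}
\end{equation}
By~\eqref{eq:tau}, this choice of $\vartheta_i$ gives $\Lambda_iC_i=2G_i$, as required in Step~1. Convexity of the square and $\tau\le1$ give $\Upsilon_i^2\le\Lambda_i$. For $i\ne j$ we have $P_{ij}=S_{ij}(\Lambda_i-2\Upsilon_iG_j)$, and
\[
\Lambda_i-\Lambda_j=(\vartheta_j-\vartheta_i)(\eta_1^2-\eta_2^2),\qquad
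\Upsilon_iG_j-\Upsilon_jG_i=(\vartheta_j-\vartheta_i)\,\tau\,(\rho\eta_1+\eta_2/\rho).
\]
By the definition of $\tau$, the first expression is twice the second. Hence $P$ is symmetric.

\emph{Step 3: definiteness.} Taking $v=-Cx$ in~\eqref{eq:cert} gives $PC+CP\succeq0$. Testing this on the eigenvectors of $P$ gives $P\succeq0$. Let $x\in\mathcal K:=\ker P$. Taking $v=-(A+C)x/2$ in~\eqref{eq:cert} gives $0\le-\frac14(Wx)^\top\Lambda Wx$, so $Wx=0$. Moreover, $x^\top(PC+CP)x=0$ implies $(PC+CP)x=0$, so $Cx\in\mathcal K$.

Since $\Lambda$ is a function of $C$, the orthogonal projector $\Pi$ onto $\mathcal K$ therefore commutes with $P$, $C$, $A$ and $\Lambda$. Both sides of~\eqref{eq:cert} split over $\mathcal K\oplus\mathcal K^\perp$. For $x,v\in\mathcal K$, the right-hand side equals $\norm{\Lambda^{1/2}(v+Cx)}_2^2\ge2v^\top\Lambda Cx$. Thus $P+2\Lambda C\Pi$ is positive definite and satisfies~\eqref{eq:cert}.
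\end{proof}

For necessity we use the standard dual argument for quadratic stability~\cite{BEFB}. Call a nonempty finite family of admissible pairs $(X_j,Y_j)$, with $X_j\ne0$, an \emph{obstruction} if
\[
\sum_jX_j^\top PY_j=0\qquad\text{for every symmetric }P.
\]
An obstruction rules out every positive Euclidean rate, since such a rate would make each term negative.

We build an obstruction from a constant motion and an oscillation. Write $c_1=\cl$ and $c_2=\cu$. A \emph{mode} is a triple $(H,\omega,z)$, where $H$ is a Hermitian $2\times2$ matrix with eigenvalues $m\pm1$, $\omega\in\R$, and $z\in\CC^2$ has nonzero entries. For $k=1,2$, set
\[
p_k=(c_k+\ii\omega)z_k,\qquad q_k=-\big((H+\ii\omega I)z\big)_k,\qquad\sigma_k=\Re(\bar p_kq_k).
\]
The inequality $\sigma_k\ge0$ is the time average of~\eqref{eq:sector} along the motion $\Re(z\mathrm e^{\ii\omega t})$ when $H$ is real.

\begin{lem}[Two modes]\label{lem:modes}
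If $\cl>0$, $\rho>1$ and $\tau>1$, then there are modes $(H^0,0,z^0)$ and $(H^1,\omega,z^1)$ such that $\sigma_k^0+\sigma_k^1>0$ for $k=1,2$.
\end{lem}
\begin{proof}
Put $\nu_k=\eta_k/\tau$ and $\kappa=2/(\nu_1+\nu_2)$. By~\eqref{eq:tau},
\begin{equation}\label{eq:nu}
c_1\nu_1^2=\frac{2}{\rho\tau^2},\qquad c_2\nu_2^2=\frac{2\rho}{\tau^2},\qquad\nu_1-\nu_2=\kappa\,(\rho\nu_1+\nu_2/\rho).
\end{equation}
Since $\nu_1>\nu_2$, we have $\rho\nu_1+\nu_2/\rho\ge\nu_1+\nu_2$. Hence $\nu_1-\nu_2\ge2$ and $0<\kappa<1$. Define $e=\sqrt{1-\kappa^2}$ and
\[
\xi=\frac{1+\kappa/\rho}{\nu_1}=\frac{1-\kappa\rho}{\nu_2},\qquad b_1=\frac{e\rho}{\nu_1},\qquad b_2=\frac e{\rho\nu_2},\qquad\omega=\sqrt{\frac{2g\kappa}{\nu_1\nu_2}} .
\]
The two expressions for $\xi$ agree by~\eqref{eq:nu}, and multiplying them gives $\xi^2+\omega^2=b_1b_2$. So there is $z^1\in\CC^2$ with $|z^1_k|^2=b_k$ and $\bar z^1_1z^1_2=\xi+\ii\omega$. Take
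\[
H^1=\begin{bmatrix}m+\kappa&-e\\-e&m-\kappa\end{bmatrix}.
\]
Then
\begin{align*}
\sigma^1_1&=\omega^2(e-b_1)-c_1\big((m+\kappa)b_1-e\xi\big),\\
\sigma^1_2&=-\omega^2(e+b_2)-c_2\big((m-\kappa)b_2-e\xi\big).
\end{align*}
Using $m\rho-1=g\rho$ and $m/\rho-1=-g/\rho$, we find
\[
(m+\kappa)b_1-e\xi=\frac{eg(\rho+2\kappa)}{\nu_1},\qquad(m-\kappa)b_2-e\xi=\frac{eg(2\kappa-1/\rho)}{\nu_2}.
\]
Therefore $\nu_k^2\sigma_k^1=\frac{2eg}{\nu_1\nu_2}B_k$, where
\begin{align*}
B_1&=\kappa\nu_1(\nu_1-\rho)-\tau^{-2}\nu_2(1+2\kappa/\rho),\\
B_2&=-\kappa\nu_2(\nu_2+1/\rho)+\tau^{-2}\nu_1(1-2\kappa\rho).
\end{align*}
The last identity in~\eqref{eq:nu} and $\kappa(\nu_1+\nu_2)=2$ now give
\begin{align*}
B_1+B_2&=(1-\tau^{-2})(\nu_1-\nu_2)>0,\\
B_1&>\kappa\nu_1(\nu_1-\rho)-\nu_2(1+2\kappa/\rho)=\kappa\Big(\frac{\nu_1(\nu_1-\nu_2)}2-\frac{\nu_2}\rho\Big)>0 .
\end{align*}

For the constant mode, take $H^0=\begin{bmatrix}m&-1\\-1&m\end{bmatrix}$ and $z^0=\zeta(\rho,1)$ with $\zeta>0$. Then $H^0z^0=\zeta g(\rho,-1)$. By~\eqref{eq:nu},
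\[
(\nu_1^2\sigma_1^0,\ \nu_2^2\sigma_2^0)=\frac{2g\rho\zeta^2}{\tau^2}\,(-1,\,1).
\]
Choose $\zeta$ so that $2g\rho\zeta^2/\tau^2$ equals $\frac{2eg}{\nu_1\nu_2}$ times a number strictly between $\max\{0,-B_2\}$ and $B_1$. Both required inequalities follow.
\end{proof}

Lemma~\ref{lem:modes} gives~\eqref{eq:sector} only after averaging over time and summing over two different matrices. The next lemma converts this information into a single network in which~\eqref{eq:sector} holds at every neuron.

\begin{lem}[Realization of two modes]\label{lem:realize}
Let $\cl>0$, and let modes $(H^0,0,z^0)$ and $(H^1,\omega,z^1)$ satisfy $\sigma_k^0+\sigma_k^1>0$ for $k=1,2$. Then some pair in the normalized class $\Nsym$ has an obstruction.
\end{lem}
\begin{proof}
The inequalities are strict, so after slightly perturbing $z^0$ we may assume that
\[
\pi_k:=\frac{|p_k^0|^2}{|p_k^0|^2+|p_k^1|^2}=\frac{n_k}N,\qquad k=1,2,
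\]
with integers $0<n_k<N$. Replacing $(H,z)$ by $(UHU^*,Uz)$, with $U$ diagonal and unitary, preserves $\sigma_k$ and $|p_k|$. So we may also assume that all four numbers $p^0_k,p^1_k$ are real and positive.

\emph{Step 1: two copies of a simplex.} Let $\mathcal S_k$ be the family of $n_k$-element subsets of $\{1,\dots,N\}$. In $\CC^{\mathcal S_k}$, let $h_k$ be the all-ones vector and $\chi_{k,j}$ the indicator of the subsets containing $j$, both scaled to unit length. Their inner product is $\sqrt{\pi_k}$, so
\[
\chi_{k,j}=\sqrt{\pi_k}\,h_k+\sqrt{1-\pi_k}\,\psi_{k,j},
\]
where $\psi_{k,j}$ is a real unit vector orthogonal to $h_k$. The sum $\sum_j\chi_{k,j}$ is parallel to $h_k$, hence $\sum_j\psi_{k,j}=0$. By permutation symmetry, it follows that $\langle\psi_{k,j},\psi_{k,l}\rangle=-1/(N-1)$ for $j\ne l$.

This Gram matrix does not depend on $k$. Hence there are a complex inner product space $\mathcal E$, spanned by vectors $\psi_1,\dots,\psi_N$ with sum zero, and linear isometries $V_k\colon\mathcal E\to h_k^\perp$ with $V_k\psi_j=\psi_{k,j}$.

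\emph{Step 2: the network.} Let $\mathcal H=\CC^{\mathcal S_1}\oplus\CC^{\mathcal S_2}$. The neurons are the real and imaginary parts of the coordinates of $\mathcal H$, which identifies $\mathcal H$ with $\R^n$. Define isometries from $\CC^2$ and from $\CC^2\otimes\mathcal E$ into $\mathcal H$ by
\[
T_0z=(z_1h_1,\ z_2h_2),\qquad T_1(z\otimes\psi)=(z_1V_1\psi,\ z_2V_2\psi).
\]
Their ranges are orthogonal. Let $C=c_1I\oplus c_2I$ and
\[
A=T_0H^0T_0^*+T_1(H^1\otimes I)T_1^*+m\,(I-T_0T_0^*-T_1T_1^*).
\]
The operator $A$ is Hermitian, so it is symmetric as a matrix on $\R^n$. Its extreme eigenvalues are $m\pm1$. Thus $(C,C-A)\in\Nsym$.

\emph{Step 3: admissible pairs.} For $j=1,\dots,N$, put
\[
Z_j=T_1(z^1\otimes\psi_j),\qquad X_j=T_0z^0+Z_j\ne0,\qquad Y_j=\ii\omega Z_j .
\]
The $k$th blocks of $Y_j+CX_j$ and of $-(Y_j+AX_j)$ are, respectively,
\[
p_k^0h_k+p_k^1\psi_{k,j}\qquad\text{and}\qquad q_k^0h_k+q_k^1\psi_{k,j}.
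\]
By the choice of $\pi_k$, the first vector is a positive multiple of $\chi_{k,j}$. The second is a linear combination of $h_k$ and $\chi_{k,j}$, so it is constant on the support of $\chi_{k,j}$. The real inner product of the two vectors is $\sigma_k^0+\sigma_k^1>0$, so this constant has positive real part.

Consequently, at each neuron, either $Y_j+CX_j$ vanishes, or it is positive and $Y_j+AX_j$ is negative. By~\eqref{eq:sector}, $(X_j,Y_j)$ is admissible. Multiplication by $\ii$ commutes with $A$ and $C$ and permutes the neurons up to sign. Hence $(\ii X_j,\ii Y_j)$ is admissible too.

\emph{Step 4: cancellation.} Regard all these vectors as elements of $\R^n$, and let $P$ be any real symmetric matrix. Since $\sum_jZ_j=0$, the terms containing $T_0z^0$ cancel, and
\[
\sum_j\big(X_j^\top PY_j+(\ii X_j)^\top P(\ii Y_j)\big)=\omega\sum_j\big(Z_j^\top P(\ii Z_j)-(\ii Z_j)^\top PZ_j\big)=0.\qedhere
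\]
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}\ref{it:main}, and of part~\ref{it:exc}]
Suppose that $r\le r_0$ and that~\eqref{eq:star} fails. By continuity, it also fails at some $r'<r$. Normalize at $r'$. Then $\cl>0$, $\rho>1$ and $\tau>1$. Lemmas~\ref{lem:modes} and~\ref{lem:realize} give a pair with no positive Euclidean rate. In the original variables, this pair has no Euclidean rate larger than $r'$. In particular, it does not have rate $r$.

In part~\ref{it:exc}, inequality~\eqref{eq:star} holds at every smaller rate, because $\gamma_-=\gamma_+$. Normalize at $r$ and take $n=2$, $C=0$ and $A=\one\one^\top$. Suppose that a weight $P$ gives rate $0$. Taking $d$ to be the $i$th coordinate vector gives $(Px)_i(\one^\top x)\ge0$ for all $x$. Hence both rows of $P$ are multiples of $\one^\top$, which contradicts $P\succ0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
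We work with the original bounds; the quantities $\eta_k$, $\rho$ and $\tau$ are unchanged by normalization.

For (i), set $r=r_0$ in~\eqref{eq:star}. If $\al<\cl$, then $s_+=s_-$, and the inequality reduces to $s_-(\gamma_+-\gamma_-)\le2\gamma_-\gamma_+$. If $\al\ge\cl$, then $\gamma_-=0$, and it reduces to $\gamma_+=0$.

For (ii), we may assume $\Delta>0$. Let $\beta=\frac14(\Delta^2(\au-\al))^{1/3}$ and $r=r_0-\beta$. When $\eta_1\ge\eta_2$, we have $\tau\le(\eta_1-\eta_2)/2$. So it suffices to show $\eta_1-\eta_2\le2$, which is equivalent to
\[
s_-(\gamma_+-\gamma_-)\le(s_+-s_-)\gamma_-+2\gamma_-\gamma_+ .
\]
The left-hand side is at most $\sqrt{\au-\al}\,\Delta/(2\sqrt\beta)=4\beta$. The right-hand side is at least $4\beta$.

For (iii), fix $k>0$ and let $r=r_0-k(\Delta^2(\au-\al))^{1/3}$. As $\au\to\infty$, we have $\rho\to1$ and
\[
\eta_1-\eta_2=\sqrt{\au-r}\,\Big(\frac1{\gamma_-}-\frac1{\gamma_+}\Big)-\sqrt{\al-r}\,\Big(\frac1{\gamma_-}+\frac1{\gamma_+}\Big)\longrightarrow\frac1{2k^{3/2}}-2 .
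\]
Hence $\tau\to\frac14k^{-3/2}-1$, which exceeds $1$ if $k<\frac14$. For such $k$, Theorem~\ref{thm:main} gives $r^\star<r$ once $\au$ is large. Together with (ii), this proves (iii).
\end{proof}

Next, we treat non-symmetric weights. The extremal network below is a variant of the planar rotation example of~\cite{KES}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $s_-\le2\gamma_-$, and normalize at $r$. Then $\cl>0$ and $\eta_1\le2$. Take
\[
\Lambda=\frac2\rho\,C^{-1}\preceq4I,\qquad\Upsilon=\frac\Lambda2,\qquad E=\rho^{-1}I+S .
\]
Then $\Upsilon^2\preceq\Lambda$ and
\[
\norm{Ex}_2^2\le(1+\rho^{-2})\norm x_2^2+2\rho^{-1}x^\top Sx=x^\top C\Lambda Ax .
\]
Lemma~\ref{lem:square} gives $P=\Lambda(C+gI)=\frac2\rho(I+gC^{-1})$, which is a positive multiple of the stated weight.

Conversely, suppose that $r\le r_0$ and $s_->2\gamma_-$. Normalize at a slightly smaller rate for which this inequality persists. Then $0<2\cl<\rho^{-1}$. Choose $\omega$ so that $w=\cl+\ii\omega$ has modulus $\frac12$. On $\CC=\R^2$, let $C=\cl I$, and let $A$ be multiplication by $m-2w$. Then $(C,C-A)\in\Nall$. For $X=1/w$ and $Y=\ii\omega X$, we have
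\[
Y+CX=1,\qquad\Re(Y+AX)=4\cl(m-\cl)-1=-(\rho-2\cl)(\rho^{-1}-2\cl)<0 .
\]
So $(X,Y)$ and $(\ii X,\ii Y)$ are admissible. They form an obstruction, as in Step~4 of Lemma~\ref{lem:realize}.
\end{proof}

Finally, we turn to arbitrary norms.

\begin{proof}[Proof of Theorem~\ref{thm:anynorm}]
For (i), order the neurons so that $C_2=\cl$ and $C_3=\cu$. All vectors below are padded with zeros if $n>3$. Replace $C$ by $(C-(\cl-\beta)I)/\beta$, and put $\varepsilon=\Delta/\beta\in(0,1]$. We must exclude rate $0$ using some $W\preceq0$ with $\norm W_2\le10^5/\varepsilon^2$.

The matrix $F=I+C$ has $F_1\in[2,3]$, $F_2=2$ and $F_3=2+\varepsilon$. Put $\theta=\varepsilon/80$, $\lambda=39/40$, and
\[
a=(1,\,-1-\theta,\,1-\theta),\qquad b=(0,1,-1),\qquad W=-\frac3{\theta^2}\,(aa^\top+bb^\top).
\]
Then $\norm W_2\le15/\theta^2+6\le10^5/\varepsilon^2$. Consider
\[
y=\Big(4\theta,\ 1+\frac\theta2,\ 1-\frac\theta2\Big),\qquad z=\Big(F_1y_1,\ \frac{\lambda y_2}{F_2},\ \frac{\lambda y_3}{F_3}\Big).
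\]
Since $a^\top y=b^\top y=\theta$, we have $Wy=(-3/\theta,3,3)$. Also, $0\le F_iy_i-z_i\le3$ for $i=2,3$. Therefore
\[
z=(F-[d]W)y=(I-J(d))y
\]
for some $d\in[0,1]^n$ with $d_1=0$.

Next,
\[
a^\top z\le z_1-(z_2-z_3)\le12\theta-\lambda\Big(\frac12-\frac1{2+\varepsilon}\Big)\le12\theta-\frac{\lambda\varepsilon}6=-\theta .
\]
Thus $(Wz)_1\ge3/\theta\ge36\theta\ge F_1z_1-\lambda y_1\ge0$. Therefore $\lambda y=(I-J(d'))z$ for some $d'\in[0,1]^n$ supported on the first coordinate. If $\PF$ had rate $0$ in some norm, then~\eqref{eq:resolvent} would give $\norm y\le\norm z\le\lambda\norm y$, which is impossible.

For (ii), the case of scalar $C$, which includes $n=1$, follows from Theorem~\ref{thm:main}. If $n\ge3$ and $C$ is not scalar, apply (i) with $\beta=\max\{\Delta,\cl\}$.

Let $n=2$. After changing the sign of one coordinate, we may assume $W_{12}\ge0$. Then $A\succ0$ has nonpositive off-diagonal entries, so $w=A^{-1}\one$ has positive entries. Each $J(d)$ has nonnegative off-diagonal entries, and $J(d)w=-(I-[d])Cw-d$ has negative entries, uniformly in $d$. In the norm $\max_i|x_i|/w_i$, the log-norm of $J(d)$ is $\max_i(J(d)w)_i/w_i$; see~\cite{DPB}. This gives a positive rate.
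\end{proof}

\section{Quadratic optimization with mismatched time constants}
Let $Q=Q^\top\succ0$, and let $\operatorname{sat}$ be the projection onto a box $\mathcal B\subset\R^n$. In~\cite{CGDRB}, the minimizer of $\frac12x^\top Qx-u^\top x$ over $\mathcal B$ is computed by an FNN with identical time constants. In an analog implementation the time constants differ, and the network becomes
\begin{equation}\label{eq:qp}
T\dot x=-x+\operatorname{sat}\big((I-Q)x+u\big),\qquad T\succ0\text{ diagonal}.
\end{equation}

\begin{cor}[Tolerance to mismatch]\label{cor:qp}
Suppose that the eigenvalues of $T^{-1}$ lie in $[\cl,\cu]$ and those of $T^{-1}Q$ lie in $[\al,\au]$, with $\al>0$. If~\eqref{eq:star} is strict at $r=0$, then $r^\star>0$, and~\eqref{eq:qp} is strongly contracting in a Euclidean norm with every rate $r\in(0,r^\star)$. For constant $u$, its equilibrium is the minimizer.
\end{cor}
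\begin{proof}
Continuity gives $r^\star>0$. The difference of two solutions is governed by matrices $T^{-1}(-I+[d](I-Q))$ with $d\in[0,1]^n$. In the coordinates $T^{1/2}x$ these become $-C+[d]W$, with $C=T^{-1}$ and $C-W=T^{-1/2}QT^{-1/2}$. So Theorem~\ref{thm:main} applies. The equilibrium equation is $x=\operatorname{sat}(x-(Qx-u))$, which is the optimality condition.
\end{proof}

For example, take $\cl=0.95$, $\cu=1.05$ and $\al=1$. The condition holds for $\au=6000$ and fails for $\au=7000$. Every pair with $W=W^\top\prec C$ arises from some $T$ and $Q$, so for $\au=7000$ there are instances whose Jacobian polytope has no nonnegative Euclidean rate.

\section{Conclusion}
We determined the exact worst-case Euclidean contraction rate of Hopfield and firing-rate networks with heterogeneous dissipation, for symmetric and for arbitrary weights, together with explicit norms. With three or more neurons, any heterogeneity combined with suitable strong symmetric inhibition destroys contractivity in every norm.

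Two questions remain open. First, we have not found the exact worst-case rate over all norms; Remark~\ref{rem:factor} determines the loss only up to a constant factor, and only under strong inhibition. Second, we have no uniform bound on the size of the networks in Lemma~\ref{lem:realize}, so the Euclidean rate for symmetric weights and a fixed number of neurons may exceed $r^\star$.

\section*{Appendix: Justification for Remark~\ref{rem:traj}}
Let $r=\cl-\beta$, and suppose that the estimate holds for all piecewise continuous inputs. Let $d(\cdot)$ be piecewise constant with values in $\{0,1\}^n$, and let $x$ solve $\dot x=-Cx+d(t)$. Then $x$ solves~\eqref{eq:fnn} with ReLU activation and input $u=2d-\one-Wx$. Every entry of $Wx+u$ equals $\pm1$. Hence, on any bounded time interval, the difference $\delta$ between a sufficiently close solution and $x$ satisfies $\dot\delta=J(d(t))\delta$.

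By linearity, the estimate then holds for all solutions of this switched system. The usual extremal norm construction
\[
\norm{\delta(0)}_*=\sup_{t\ge0,\ d(\cdot)}\mathrm e^{rt}\norm{\delta(t)}_2
\]
therefore defines a finite norm, in which every vertex of $\PF$ has log-norm at most $-r$. By convexity, $\PF$ has rate $r$ in this norm. This contradicts Theorem~\ref{thm:anynorm}(i).

\end{document}
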